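\documentclass[11pt]{article}

\usepackage[dvipsnames]{xcolor}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{microtype}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=Blue,citecolor=Green,linkcolor=BrickRed]{hyperref}

\setlist[itemize]{leftmargin=1.5em,itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of \~{O}ptimal Facial Distance Labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rotbart and Weimann recently proved that labels of $O(n^{1/3}\log^2 n)$ bits
suffice to recover the distances among the vertices of one face of an
$n$-vertex unweighted undirected planar graph. This is optimal up to log
factors. We give a short, self-contained proof of the same bound. It uses only
the Monge inequality, the layers of a breadth-first search, and one recursion.
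\end{abstract}

\section{Introduction}
In distance labeling, every vertex receives a bit string, and a decoder that
sees two of these strings, but not the graph, must report the distance between
their owners. For unweighted undirected planar graphs on $n$ vertices, the
optimal label length lies between $\Omega(n^{1/3})$ and $O(n^{1/2})$. The lower
bound is due to Gavoille, Peleg, P\'erennes and Raz~\cite{gppr}. The upper
bound is due to Gawrychowski and Uzna\'nski~\cite{gu}, who removed a log factor
from the scheme of~\cite{gppr}.

Rotbart and Weimann~\cite{rw} pointed out that the lower bound holds even when
only the vertices of one face need labels, and they matched it in this setting
up to log factors. We give a simpler proof of their theorem.

\begin{theorem}[\cite{rw}]\label{thm:main}
For every face $F$ of an unweighted undirected plane graph $G$ with $n$
vertices, the vertices of $F$ can be given labels of $O(n^{1/3}\log^2 n)$ bits
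such that any two labels determine the distance in $G$ between their vertices.
\end{theorem}

The proof in~\cite{rw} first modifies the graph so that it is bipartite and the
face is a simple cycle. It associates a cut with each edge of the face and
bounds the total size of these cuts. It then runs two nested recursions. The
outer one halves the face. The inner one uses small cuts to break a distance
matrix into blocks, until a block has few enough \emph{switch points} for the
dominance-counting labels of Abboud, Gawrychowski, Mozes and
Weimann~\cite{agmw}.

Our proof works in the given graph and needs no cut structure and no inner
recursion. We divide the face into four quarters and ask whether the first and
third are within distance $n^{2/3}$ of each other. If they are not, some
breadth-first search (BFS) layer between them has at most $n^{1/3}$ vertices,
and we store distances to it. If they are, we split the face at the two ends
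$s,t$ of a short path between them. The main observation is that the distances
between the two resulting arcs have labels of $O(\sqrt{d(s,t)})$ words,
\emph{however long the arcs are}. Either way we obtain a balanced split whose
crossing pairs are handled with $O(n^{1/3})$ words, and we recurse on its two
sides.

Several ingredients come from earlier work. Storing distances to separators
recursively is the method of~\cite{gppr}. Playing a thin BFS layer against a
short path goes back to Lipton and Tarjan~\cite{lt}. Describing the difference
of two rows of a Monge matrix by the places where it changes is
from~\cite{agmw}, and Lemma~\ref{lem:near} is a variant of the square-root
labels for unit-Monge matrices in~\cite[Section~6]{agmw}. The idea of combining
such labels with small cuts, at the threshold $n^{2/3}$, is from~\cite{rw}.
What we add is the bound in terms of $d(s,t)$ and the test on opposite quarters
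that it makes possible. No result of these papers is used as a black box.

\paragraph{AI disclosure.}
The proof and the text were produced by Claude, an AI model.

\section{Preliminaries}\label{sec:prelim}
We may assume that $G$ is connected: the vertices of $F$ in one component share
a face of that component, so we can label each component separately and add its
number to the labels. We write $d$ for distance in $G$, and $d(X,Y)$ for the
smallest distance between a vertex of $X$ and a vertex of $Y$. A \emph{word} is
$O(\log n)$ bits. Throughout,
\[
  k=\lceil n^{1/3}\rceil .
\]

Fix a point $z$ inside $F$ and join it to each vertex of $F$ by one curve, so
that the curves run inside $F$ and meet only at $z$. Their order around $z$ is
the \emph{cyclic order} of $V(F)$. The curves are not edges of $G$, and the
boundary of $F$ need not be a simple cycle. The only consequence of planarity
that we need is the standard Monge inequality (see e.g.~\cite{fr,agmw}).

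\begin{lemma}\label{lem:monge}
If $u,v,x,y$ are distinct vertices of $F$ in this cyclic order, then
\[
  d(v,x)-d(u,x)\le d(v,y)-d(u,y).
\]
\end{lemma}
\begin{proof}
Let $P$ be a shortest $u$--$x$ path and $Q$ a shortest $v$--$y$ path. Together
with the curves from $z$ to $u$ and $x$, the path $P$ forms a simple closed
curve. The curves to $v$ and $y$ leave $z$ on opposite sides of it, so by the
Jordan curve theorem $P$ and $Q$ share a vertex $w$. Hence
\[
  d(u,y)+d(v,x)\le d(u,w)+d(w,y)+d(v,w)+d(w,x)=d(u,x)+d(v,y).\qedhere
\]
\end{proof}

\section{Labels for one split}\label{sec:split}
A \emph{split} is a partition of $V(F)$ into two sets $A,B$. By \emph{labels
for the split} we mean labels on $V(F)$ such that, for all $a\in A$ and
$b\in B$, the labels of $a$ and $b$ determine $d(a,b)$. We describe two kinds
of splits that have labels of $O(k)$ words. See Figure~\ref{fig:cases}.

\subsection{Close vertices: store the difference from a leader}

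\begin{lemma}\label{lem:near}
Let $s,t$ be distinct vertices of $F$ with $d(s,t)\le k^2$. Let $A$ consist of
the vertices strictly after $s$ and strictly before $t$ in the cyclic order,
and let $B=V(F)\setminus A$. This split has labels of $O(k)$ words.
\end{lemma}
\begin{proof}
List $B$ in cyclic order as $t=b_0,b_1,\ldots,b_m=s$. For $a\in A$, define
\[
  \varphi(a)=d(a,s)-d(a,t).
\]
Group the vertices of $A$ by the value of $\lfloor\varphi(a)/k\rfloor$. The
triangle inequality gives $|\varphi(a)|\le k^2$, so there are at most $2k+1$
groups. The \emph{leader} of a group is its first vertex in the order from $s$
to $t$.

For a vertex $a\in A$ whose group has leader $r$, consider the integers
\[
  f_a(j)=d(a,b_j)-d(r,b_j),\qquad 0\le j\le m .
\]
This sequence is nondecreasing. Indeed, it is zero if $a=r$, and otherwise
Lemma~\ref{lem:monge} applies to $r,a,b_j,b_{j+1}$. Since $a$ and $r$ are in
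the same group, its total increase is
\[
  f_a(m)-f_a(0)=\varphi(a)-\varphi(r)<k .
\]
Thus $f_a$ takes at most $k$ values, each on an interval of indices. The labels
are as follows.
\begin{itemize}
\item Vertex $a$ stores the name of its leader $r$ and, for each value of
$f_a$, that value and its interval.
\item Vertex $b_j$ stores $j$ and, for each leader, its name and its distance
to $b_j$.
\end{itemize}
Both take $O(k)$ words, and together they give $d(a,b_j)=f_a(j)+d(r,b_j)$.
\end{proof}

\subsection{Distant sets: store distances to a thin layer}

\begin{lemma}\label{lem:far}
Let $X,Y\subseteq V(F)$ be nonempty sets with $d(X,Y)>k^2$. Some split with
$X\subseteq A$ and $Y\subseteq B$ has labels of $O(k)$ words.
\end{lemma}
\begin{proof}
The layers $L_i=\{v\in V(G):d(X,v)=i\}$, for $1\le i\le k^2$, are disjoint, so
one of them has $|L_i|\le n/k^2\le k$. For this $i$, let
$A=\{v\in V(F):d(X,v)\le i\}$ and $B=V(F)\setminus A$. Then $X\subseteq A$ and
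$Y\subseteq B$. The distance from $X$ changes by at most one along an edge, so
every path from $A$ to $B$ meets $L_i$. Hence, for $a\in A$ and $b\in B$,
\[
  d(a,b)=\min_{h\in L_i}\bigl(d(a,h)+d(h,b)\bigr).
\]
It therefore suffices for every vertex of $F$ to store its distances to the
vertices of $L_i$, in a fixed order.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
  \foreach \x in {0,6}{
    \begin{scope}[shift={(\x,0)}]
      \draw[gray] (0,0) circle (1.4);
      \foreach \a in {45,135,225,315}{\draw (\a:1.3)--(\a:1.5);}
      \foreach \a/\i in {180/1,90/2,0/3,270/4}{\node at (\a:1.8){$S_{\i}$};}
    \end{scope}
  }
  \draw[very thick,ForestGreen] (158:1.4) .. controls (-.4,-.3) and (.4,.3) .. (-22:1.4);
  \fill (158:1.4) circle (2pt);
  \fill (-22:1.4) circle (2pt);
  \node at (155:1.65){$s$};
  \node at (-25:1.65){$t$};
  \node at (0,1){$A$};
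  \node at (0,-1){$B$};
  \node at (0,-2.4){(a)};
  \begin{scope}[shift={(6,0)}]
    \begin{scope}
      \clip (0,0) circle (1.4);
      \foreach \x in {-.7,-.35,.35,.7}{\draw[gray!45] (\x,-1.5)--(\x,1.5);}
      \draw[very thick,ForestGreen] (0,-1.5)--(0,1.5);
    \end{scope}
    \node[fill=white,inner sep=1pt,text=ForestGreen] at (.3,.5){$L_i$};
    \node at (-1.05,0){$A$};
    \node at (1.05,0){$B$};
    \node at (0,-2.4){(b)};
  \end{scope}
\end{tikzpicture}
\caption{The two splits, as used in Section~\ref{sec:face}, with $F$ drawn as
the outer face. (a) If $S_1$ and $S_3$ are close, the ends of a short path
between them separate $S_2$ from $S_4$. (b) If they are distant, a thin layer
separates $S_1$ from $S_3$.}
\label{fig:cases}
\end{figure}

\section{Labels for the whole face}\label{sec:face}
We now prove Theorem~\ref{thm:main}. We recursively label a set
$S\subseteq V(F)$, starting with $S=V(F)$. The graph $G$, its cyclic order and
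the parameter $k$ never change.

If $|S|\le3$, each vertex of $S$ stores a final record with its rank in $S$ and
its distances to all of $S$. Otherwise, list $S$ in cyclic order and cut the
list into four consecutive parts $S_1,S_2,S_3,S_4$, each of size at least
$\lfloor|S|/4\rfloor\ge|S|/7$. Choose a split $A,B$ as follows.
\begin{itemize}
\item If $d(S_1,S_3)\le k^2$, apply Lemma~\ref{lem:near} to a closest pair
$s\in S_1$, $t\in S_3$. Then $S_2\subseteq A$ and $S_4\subseteq B$.
\item If $d(S_1,S_3)>k^2$, apply Lemma~\ref{lem:far} to $X=S_1$ and $Y=S_3$.
Then $S_1\subseteq A$ and $S_3\subseteq B$.
\end{itemize}
Each vertex of $S$ appends a record with the case that occurred, its side
($A$ or $B$), and its label for the split. We then recurse on $S\cap A$ and
$S\cap B$. Every record is preceded by its type and length.

The decoder reads the two lists of records in parallel. As long as the sides
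agree, the next two records come from the same recursive call. When the sides
first differ, the labels for that split give the distance. If they never
differ, the two final records give it.

In both cases, each of $S\cap A$ and $S\cap B$ misses one of the four parts,
and so has at most $6|S|/7$ vertices. A vertex therefore has $O(\log n)$
records of $O(k)$ words each, which is $O(n^{1/3}\log^2 n)$ bits in all.\qed

\begin{thebibliography}{9}

\bibitem{agmw}
A.~Abboud, P.~Gawrychowski, S.~Mozes and O.~Weimann.
Near-optimal compression for the planar graph metric.
In \emph{SODA}, 2018. arXiv:1703.04814.

\bibitem{fr}
J.~Fakcharoenphol and S.~Rao.
Planar graphs, negative weight edges, shortest paths, and near linear time.
\emph{Journal of Computer and System Sciences}, 72(5):868--889, 2006.

\bibitem{gppr}
C.~Gavoille, D.~Peleg, S.~P\'erennes and R.~Raz.
Distance labeling in graphs.
\emph{Journal of Algorithms}, 53(1):85--112, 2004.

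\bibitem{gu}
P.~Gawrychowski and P.~Uzna\'nski.
A note on distance labeling in planar graphs.
arXiv:1611.06529, 2016.

\bibitem{lt}
R.~J.~Lipton and R.~E.~Tarjan.
A separator theorem for planar graphs.
\emph{SIAM Journal on Applied Mathematics}, 36(2):177--189, 1979.

\bibitem{rw}
N.~Rotbart and O.~Weimann.
\~{O}ptimal facial distance labeling in planar graphs.
arXiv:2611.11479, 2026.

\end{thebibliography}

\end{document}
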